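\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{asmp}{Assumption}[section]
\newcommand{\PB}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\tod}{\overset{d}{\to}}
\newcommand{\topb}{\overset{p}{\to}}

\title{A Short Proof of the Validity of Sequential Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential subsampling, introduced by Blanchet, Glynn and Yang, calibrates a fixed-width confidence interval from short stopped runs carried out alongside the main simulation. Their main theorem states that the estimated quantiles are consistent and that the interval has the nominal asymptotic coverage, even when the normalized stopping time has a random limit. We give a short proof. A path of the limit process has only countably many exceptional stopping levels, and self-similarity makes all levels equally likely to be exceptional. Hence no fixed level is exceptional with positive probability, and one pathwise argument then handles both fixed and estimated thresholds. The proof uses no inverse-map theorem, no filtration and no empirical-process inequality. It also removes several hypotheses, including quasi-left-continuity of the limit and independence between the short runs and the main run.
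\end{abstract}

\section{Introduction}
\label{sec:intro}

A simulation that estimates a parameter $\mu$ typically reports, after $n$ steps, an estimate $\hmu_n$ and a measure $s_n$ of its error. A user who wants accuracy $\eps$ can watch the interval
\[
    [\hmu_n-c_us_n,\ \hmu_n-c_ls_n]
\]
and stop at the first time $T$, after a minimum run length, at which its width is below $\eps$. The coverage of the result is governed by the law of $(\hmu_T-\mu)/s_T$. The constants $c_l$ and $c_u$ should therefore be quantiles of this law, which can differ from the law at a fixed sample size.

The classical theory is due to Anscombe~\cite{Ans} and Chow and Robbins~\cite{CR}, and to Glynn and Whitt~\cite{GW} for general simulation output. There $T$ is asymptotically deterministic, and the two laws have the same limit. Dong and Glynn~\cite{DG} identified the law at termination for standardized time series, which dispense with consistent variance estimation. At a fixed sample size, an unknown limit law can be estimated by the subsampling method of Politis and Romano~\cite{PR}, which Romano and Wolf~\cite{RW} applied to self-normalized means with infinite variance.

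Blanchet, Glynn and Yang~\cite{BGY} joined these two lines of work. They allow a general self-similar limit with jumps, and they estimate the law at termination from shorter runs stopped at a coarser accuracy. Their main result \cite[Theorem~3.3]{BGY} establishes the validity of this procedure. Their proof, the only one we know, first shows that a truncated and discretized inverse map is continuous from the $M_2$ to the $M_1$ topology. Removing the truncations gives a functional limit for the stopping time. That limit is shown to be predictable, so that an assumption of quasi-left-continuity excludes a jump at termination. A second localization gives the terminal law for fixed thresholds. The subsampling error is then split into four terms and bounded using P\'olya's theorem and the Dvoretzky--Kiefer--Wolfowitz and Hoeffding inequalities. Finally, the adaptive rule is compared with two fixed-threshold rules through a further limiting argument.

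In this paper, we replace that chain by three short steps.
\begin{enumerate}
    \item \emph{Count the exceptional levels.} The limit of the rescaled $s_n$ equals $v$ when it first passes below $v$. So each of the countably many jump times of the limit is the passage time of at most one level. Fubini's theorem and scaling then exclude a jump at the passage time of any fixed level. The same count shows that the passage time is almost surely continuous at that level.
    \item \emph{Prove one limit theorem.} On a Skorokhod coupling, two inequalities identify the limit of the stopping time. They work equally well for a random threshold, so a single theorem covers the short runs, the oracle rule and the adaptive rule.
    \item \emph{Use monotonicity in the centering.} A subsample statistic is monotone in the value at which it is centered. The subsampling distribution at a given point thus lies between two averages of i.i.d.\ Bernoulli variables, and both have the right limit.
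\end{enumerate}

Several ingredients are borrowed. The framework and the procedure are those of \cite{BGY}. So are the identity \eqref{eq:hit}, the scaling computations, the count of completed short runs and the union bound over that count, all of which we reprove. That passage times behave well outside a countable set of levels is a classical idea \cite[VI.2.10--2.12]{JS}; see \cite{Gui} for a recent account of regular levels. Fubini's theorem is used in \cite{BGY} to obtain continuity of the passage time at almost every level. The third step adapts the bracketing in the consistency proof of \cite{PR}. Our contribution is to apply the count to the jumps of the limit, to extend it to every level by scaling, and to show that the remaining machinery can then be dropped.

Section~\ref{sec:pre} lists the standard facts we use, and Section~\ref{sec:frame} states the results. Section~\ref{sec:eg} gives two examples that the weaker hypotheses admit. The proofs are in Section~\ref{sec:proofs}, and closing remarks are in Section~\ref{sec:conclusion}.

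\paragraph{Notation.} The spaces of real and of nonnegative c\`adl\`ag functions on $[0,\infty)$ are $\mathbb D$ and $\mathbb D_+$. The arrows $\Rightarrow$, $\tod$ and $\topb$ stand for weak convergence of processes, convergence in law and convergence in probability. Limits are taken as $\eps\downarrow0$ unless stated otherwise, and $m,n$ are positive integers. For a distribution function $G$, put $G^{\leftarrow}(p)=\inf\{x:G(x)\ge p\}$. Random times take values in $[0,\infty]$, with $\inf\varnothing=\infty$. A statistic evaluated at an infinite time is set to $0$, as is a ratio whose denominator vanishes.

\section{Preliminary}
\label{sec:pre}

The completed graph of $x\in\mathbb D$ over $[0,b]$ is the compact set of pairs $(t,z)$ with $0\le t\le b$ and $z$ between $x(t-)$ and $x(t)$, where $x(0-)=x(0)$. We have $x_k\to x$ in the $M_2$ topology when, for every continuity point $b>0$ of $x$, the completed graphs over $[0,b]$ converge in Hausdorff distance. This topology is separable and metrizable, and its Borel $\sigma$-field is generated by the coordinate maps \cite[Chapters~11 and~12]{Whitt}. Pairs of paths carry the product topology, written $\mathrm{WM}_2$.

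Besides the theorems of Fubini and Slutsky and the portmanteau theorem, we use two probabilistic tools. The first is Skorokhod's representation theorem \cite[Theorem~6.7]{Bil}: a weakly convergent sequence in a separable metric space can be realized on one probability space, with the same marginal laws, so that it converges almost surely. The second is Hoeffding's inequality \cite{Hoe}. Combined with a union bound, it says that the running averages $G_m$ of i.i.d.\ Bernoulli$(p)$ variables satisfy
\begin{equation}
\label{eq:hoeffding}
    \PB\Bigl(\sup_{m\ge N}|G_m-p|>\xi\Bigr)\le2\sum_{m\ge N}e^{-2m\xi^2},
    \qquad \xi>0,\ N\ge1.
\end{equation}

\section{A Stopping Rule with a Random Threshold}
\label{sec:frame}

A simulation stream is a pair $(Z_1,Z_2)$ with paths in $\mathbb D\times\mathbb D_+$. Its estimate and error measure after $n$ steps are
\[
    \hmu_n=\frac{Z_1(n)}{n},\qquad s_n=\frac{\sqrt{Z_2(n)}}{n}.
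\]

\subsection{Assumptions}

\begin{asmp}
\label{asmp:fclt}
There are $\mu\in\mathbb R$, $h\in(0,1)$, an eventually positive slowly varying function $\ell$, and a process $Y=(Y_1,Y_2)$ with paths in $\mathbb D\times\mathbb D_+$ such that:
\begin{enumerate}
    \item[(a)] as $x\to\infty$, in $\mathrm{WM}_2$,
    \[
        x^{-h}\ell(x)\Bigl(Z_1(xt)-\mu xt,\ \sqrt{Z_2(xt)}\Bigr)_{t\ge0}
        \Rightarrow\bigl(Y_1,\sqrt{Y_2}\bigr);
    \]
    \item[(b)] for every $\lambda>0$, the process $Y^\lambda=(\lambda^{-h}Y_1(\lambda\,\cdot),\lambda^{-2h}Y_2(\lambda\,\cdot))$ has the law of $Y$;
    \item[(c)] almost surely, $Y_2$ has no negative jumps.
\end{enumerate}
\end{asmp}

This is weaker than Assumption~3.1 of \cite{BGY}, which also asks for strong laws for $Z_1$ and $Z_2$, quasi-left-continuity of $Y_1$, and positivity of $Y_2$.

Fix $\nu\in(0,1/(1-h))$. Let $a_\eps$ be an asymptotic inverse of $x^{1-h}\ell(x)$ evaluated at $1/\eps$. This means that $\eps a_\eps^{1-h}\ell(a_\eps)\to1$, with $a_\eps$ regularly varying in $1/\eps$ of index $1/(1-h)$ \cite[Theorem~1.5.12]{BGT}. In particular,
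\begin{equation}
\label{eq:scales}
    a_\eps^{-h}\ell(a_\eps)\sim\frac1{\eps a_\eps},\qquad
    \eps^{-\nu}=o(a_\eps),\qquad
    a_{\eps^r}=o(a_\eps)\quad\text{for }0<r<1.
\end{equation}
The second assumption is Assumption~3.2 of \cite{BGY}, unchanged.

\begin{asmp}
\label{asmp:early}
For every $K>0$,
\[
    \lim_{\eta\downarrow0}\limsup_{\eps\downarrow0}
    \PB\bigl(s_n\le K\eps\text{ for some }n\in[\eps^{-\nu},\eta a_\eps]\bigr)=0.
\]
\end{asmp}

\subsection{Asymptotic Validity at Termination}

For $t>0$ and a level $v>0$, define
\[
    R(t)=\frac{\sqrt{Y_2(t)}}{t},\qquad
    \Phi(v)=\inf\{t>0:R(t)<v\},\qquad
    W(v)=\frac{Y_1(\Phi(v))}{\sqrt{Y_2(\Phi(v))}}.
\]
Let $F$ be the distribution function of $W(1)$. Fix $\delta\in(0,1)$, and put $c_l=F^{\leftarrow}(\delta/2)$ and $c_u=F^{\leftarrow}(1-\delta/2)$. For $\eta\in(0,1)$, let $I_\eps(\eta)$ be the set of integers in $[\eta a_\eps,a_\eps/\eta]$.

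\begin{thm}
\label{thm:stop}
Let Assumptions~\ref{asmp:fclt} and~\ref{asmp:early} hold, and fix $v,K>0$. For each $\eps$, let $v_n=v_n(\eps)$, $n\ge1$, be random variables in $[0,K]$ such that
\begin{equation}
\label{eq:threshold}
    \max_{n\in I_\eps(\eta)}|v_n-v|\topb0\qquad\text{for every }\eta\in(0,1).
\end{equation}
Set $T=\inf\{n>\eps^{-\nu}:s_n<\eps v_n\}$.
\begin{enumerate}
    \item[(a)] Almost surely, $0<\Phi(v)<\infty$ and $\Phi$ is continuous at $v$. The distribution function of $W(v)$ is $F$, and
    \begin{equation}
    \label{eq:limit}
        \Bigl(\frac{T}{a_\eps},\ \frac{\hmu_T-\mu}{s_T},\ \frac{s_T}{\eps}\Bigr)
        \tod\bigl(\Phi(v),W(v),v\bigr).
    \end{equation}
    \item[(b)] If $F$ is continuous at $c_l$ and $c_u$, then for any random pair $(\widehat c_l,\widehat c_u)\topb(c_l,c_u)$,
    \[
        \PB\bigl(\hmu_T-\widehat c_us_T\le\mu\le\hmu_T-\widehat c_ls_T\bigr)\to1-\delta.
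    \]
\end{enumerate}
\end{thm}

The thresholds may depend on the stream in any way. Write $T_c(\eps)$ for the rule with $v_n\equiv1/c$. The objects called $\Phi_c(v)$ and $W_c$ in \cite{BGY} are $\Phi(v/c)$ and $W(1/c)$. Hence the oracle result \cite[Theorem~3.2]{BGY} is the case of constant thresholds with $(\widehat c_l,\widehat c_u)=(c_l,c_u)$. The positivity and continuity of $\Phi$, which are hypotheses there, are conclusions here.

\subsection{Sequential Subsampling}

We now write Algorithm~1 of \cite{BGY} in formulas. Fix $r\in(0,1)$ and $\underline c>0$. Alongside the global stream $(Z_1,Z_2)$, local streams $(Z_1^{(j)},Z_2^{(j)})$, $j\ge1$, are run one after another, with one local step for each global step. The length of the $j$th local run and the number of runs finished by time $n$ are
\[
    T^{(j)}=\inf\{m>\eps^{-r\nu}:s_m^{(j)}<\eps^r\},\qquad
    B_n=\max\{b\ge0:T^{(1)}+\dots+T^{(b)}\le n\}.
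\]
Let $\hmu^{(j)}$ and $s^{(j)}$ be the estimate and error measure of stream $j$ at time $T^{(j)}$. Define
\[
    \omega_j(\theta)=\frac{\hmu^{(j)}-\theta}{s^{(j)}},\qquad
    \widehat F_n(x)=\frac1{B_n}\sum_{j=1}^{B_n}\ind\{\omega_j(\hmu_n)\le x\},
\]
with $\widehat F_n(x)=\ind\{x\ge0\}$ when $B_n=0$. The estimated quantiles are $c_{l,n}=\widehat F_n^{\leftarrow}(\delta/2)$ and $c_{u,n}=\widehat F_n^{\leftarrow}(1-\delta/2)$. The procedure stops at
\begin{equation}
\label{eq:rule}
    T=\inf\bigl\{n>\eps^{-\nu}:\ B_n\ge1,\ \max\{\underline c,\,c_{u,n}-c_{l,n}\}\,s_n<\eps\bigr\}.
\end{equation}

\begin{thm}[Main theorem]
\label{thm:main}
Suppose that:
\begin{enumerate}
    \item[(a)] the global and local streams satisfy Assumptions~\ref{asmp:fclt} and~\ref{asmp:early} with the same $\mu,h,\ell,\nu$ and the same limit law;
    \item[(b)] the local streams are i.i.d.;
    \item[(c)] $F$ is continuous at $c_l$ and $c_u$, and for every $\xi>0$,
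    \[
        F(c_l-\xi)<\tfrac\delta2<F(c_l+\xi),\qquad
        F(c_u-\xi)<1-\tfrac\delta2<F(c_u+\xi).
    \]
\end{enumerate}
Then the rule \eqref{eq:rule} satisfies $\PB(T<\infty)\to1$, $(c_{l,T},c_{u,T})\topb(c_l,c_u)$, and
\[
    \PB\bigl(\hmu_T-c_{u,T}s_T\le\mu\le\hmu_T-c_{l,T}s_T\bigr)\to1-\delta.
\]
\end{thm}

This contains \cite[Theorem~3.3]{BGY}. In addition to the conditions already removed, that theorem assumes that $F$ is continuous everywhere, that $\underline c<c_u-c_l$, and that the local streams are independent of the global one.

The original proof passes through a list of properties of the stopping time \cite[Theorem~3.1]{BGY}. We do not need the list, but it can be recovered in a few lines. The extra condition below is among the assumptions of \cite{BGY} and serves only to make $T_c$ finite.

\begin{prop}
\label{prop:extra}
Let Assumptions~\ref{asmp:fclt} and~\ref{asmp:early} hold, and let $s_n\to0$ almost surely. Then, for all $b,c,v>0$:
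\begin{enumerate}
    \item[(a)] $(T_c(\eps/w)/a_\eps)_{w>0}\Rightarrow(\Phi(1/(cw)))_{w>0}$ in $M_1$, locally on $(0,\infty)$;
    \item[(b)] $\Phi(bv)$ has the law of $b^{1/(h-1)}\Phi(v)$;
    \item[(c)] $\eps^\gamma T_c(\eps)\topb0$ for $\gamma>1/(1-h)$;
    \item[(d)] $\Phi(v)$ is predictable for the usual augmentation of the filtration of $Y$.
\end{enumerate}
\end{prop}

\section{Examples}
\label{sec:eg}

\subsection{A Limit with Predictable Jumps}

Let $U$ be uniform on $[0,1)$, and write $\operatorname{frac}$ for the fractional part. Put $Y(0)=0$ and
\[
    Y_1(t)=t^h\operatorname{frac}(U+\log t),\qquad Y_2(t)=t^{2h},\qquad t>0.
\]
Take $Z_1(t)=\mu t+Y_1(t)$ and $Z_2=Y_2$. Then $Y$ is self-similar and $s_n=n^{h-1}$, so both assumptions hold with $\ell\equiv1$. The law $F$ is uniform on $[0,1]$, and Theorem~\ref{thm:main} applies. However, $Y_1$ jumps at the predictable time $\exp(1-Y_1(1))>1$, so it is not quasi-left-continuous.

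\subsection{Reusing the Main Run}

Let $Z_1$ and $Z_2$ be the partial sum and the centered sum of squares of an i.i.d.\ sequence. Suppose that both assumptions hold and that $s_n\to0$ almost surely; see \cite[Section~4.1]{BGY} for cases with finite and infinite variance. Let each local run read the global observations, starting where the previous local run ended. By the strong Markov property, the stopped blocks are i.i.d. Extending each block by fresh observations, which are never read, produces i.i.d.\ local streams. Under condition~(c), Theorem~\ref{thm:main} thus shows that the calibration needs no additional samples.

\section{Proofs}
\label{sec:proofs}

\subsection{Auxiliary Lemmas}

\begin{lem}
\label{lem:m2}
Let $x_k\to x$ in $M_2$. Then the $x_k$ are uniformly bounded on bounded intervals. If $t_k\to t\in(0,\infty)$, every limit point of $x_k(t_k)$ lies between $x(t-)$ and $x(t)$.
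\end{lem}
\begin{proof}
For arbitrarily large $b$, the distance from $(s,x_k(s))$ to the completed graph of $x$ over $[0,b]$ tends to zero uniformly in $s\le b$. That graph is compact, and both claims follow.
\end{proof}

Call a level $v>0$ \emph{exceptional} for a path of $Y$ if $\Phi$ is discontinuous at $v$, or if $\Phi(v)\in(0,\infty)$ is a jump time of $Y$.

\begin{lem}
\label{lem:levels}
Let Assumption~\ref{asmp:fclt} hold, and fix $v>0$. Almost surely, $\Phi(v)<\infty$, the level $v$ is not exceptional, and
\begin{equation}
\label{eq:hit}
    R(\Phi(v))=v\qquad\text{if }0<\Phi(v)<\infty.
\end{equation}
The law of $W(v)$ does not depend on $v$.
\end{lem}
\begin{proof}
Consider a path on which $Y_2$, and hence $R$, has no negative jumps. If $t=\Phi(v)\in(0,\infty)$, the definition of $\Phi$ and right-continuity give
\[
    v\le R(t-)\le R(t)\le v.
\]
So \eqref{eq:hit} holds on this path for all levels at once. An exceptional level is therefore either a discontinuity of the monotone function $\Phi$ or the value of $R$ at a jump time of $Y$. There are only countably many of these.

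Next, replacing $Y$ by $Y^\lambda$ turns $R(t)$ into $\lambda^{1-h}R(\lambda t)$. With superscripts marking the quantities built from $Y^\lambda$, we get
\begin{equation}
\label{eq:scaling}
    \Phi^\lambda(v)=\lambda^{-1}\Phi(\lambda^{h-1}v),\qquad W^\lambda(v)=W(\lambda^{h-1}v).
\end{equation}
Thus $v$ is exceptional for $Y^\lambda$ exactly when $\lambda^{h-1}v$ is exceptional for $Y$. Since $Y^\lambda$ has the law of $Y$ and $h\ne1$, neither the law of $W(v)$ nor the probability $p$ that $v$ is exceptional depends on $v$. By Fubini's theorem,
\[
    p=\mathbb E\int_1^2\ind\{v\text{ is exceptional}\}\,dv=0.
\]
The integrand is jointly measurable in the level and the path, because $Y$ is c\`adl\`ag and
\begin{equation}
\label{eq:meas}
    \{\Phi(v)<t\}=\bigcup_{q\in\mathbb Q\cap(0,t)}\{R(q)<v\}.
\end{equation}

Finally, $\PB(\Phi(v)>t)\le\PB(R(t)\ge v)=\PB(t^{h-1}R(1)\ge v)\to0$ as $t\to\infty$.
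\end{proof}

\subsection{Proofs for Section~\ref{sec:frame}}

Define the rescaled processes
\[
    X_\eps(t)=\frac{Z_1(a_\eps t)-\mu a_\eps t}{\eps a_\eps},\qquad
    S_\eps(t)=\frac{\sqrt{Z_2(a_\eps t)}}{\eps a_\eps}.
\]
By Assumption~\ref{asmp:fclt}(a) and \eqref{eq:scales}, $(X_\eps,S_\eps)\Rightarrow(Y_1,\sqrt{Y_2})$ in $\mathrm{WM}_2$.

\subsubsection{Proof of Theorem~\ref{thm:stop}}

\paragraph*{Coupling.}
Let $V_\eps$ be the piecewise linear function with $V_\eps(0)=0$ and $V_\eps(n/a_\eps)=v_n$. By \eqref{eq:threshold}, $V_\eps\topb v$ in the separable space $C(0,\infty)$ with the topology of locally uniform convergence. As this limit is constant, $(X_\eps,S_\eps,V_\eps)\Rightarrow(Y_1,\sqrt{Y_2},v)$. We have
\[
    \tau_\eps:=\frac T{a_\eps}
    =\inf\bigl\{t\in a_\eps^{-1}\mathbb N:\ t>\eps^{-\nu}/a_\eps,\ S_\eps(t)<tV_\eps(t)\bigr\},
\]
and the left side of \eqref{eq:limit} equals
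\[
    \Bigl(\tau_\eps,\ \frac{X_\eps(\tau_\eps)}{S_\eps(\tau_\eps)},\ \frac{S_\eps(\tau_\eps)}{\tau_\eps}\Bigr).
\]
Its law is thus determined by that of $(X_\eps,S_\eps,V_\eps)$. Since $v_n\le K$, Assumption~\ref{asmp:early} gives
\begin{equation}
\label{eq:early}
    \lim_{\eta\downarrow0}\limsup_{\eps\downarrow0}\PB(\tau_\eps\le\eta)=0.
\end{equation}
It suffices to prove \eqref{eq:limit} along a subsequence of an arbitrary sequence $\eps\to0$. Fix such a sequence. By Skorokhod's theorem, we may assume that $(X_\eps,S_\eps,V_\eps)$ converges almost surely. Put $\tau=\Phi(v)$.

\paragraph*{Limit of the stopping time.}
Fix an outcome for which this convergence and the almost sure conclusions of Lemma~\ref{lem:levels} hold. By right-continuity, there are continuity points $t>0$ of $Y_2$ with $R(t)<v$ arbitrarily close to $\tau$. For such a $t$, the grid points $t_\eps=\lceil a_\eps t\rceil/a_\eps$ eventually exceed $\eps^{-\nu}/a_\eps$, and Lemma~\ref{lem:m2} gives
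\[
    S_\eps(t_\eps)-t_\eps V_\eps(t_\eps)\to t\,(R(t)-v)<0.
\]
So $\tau_\eps\le t_\eps$ eventually, and therefore $\limsup\tau_\eps\le\tau$.

Conversely, let $\sigma>0$ be a limit point of $\tau_\eps$. Passing to the limit in $S_\eps(\tau_\eps)<\tau_\eps V_\eps(\tau_\eps)$ with Lemma~\ref{lem:m2} gives $\min\{R(\sigma-),R(\sigma)\}\le v$. Hence $\Phi(w)\le\sigma$ for every $w>v$. Since $\Phi$ is continuous at $v$, it follows that $\tau\le\sigma$.

The only possible limit points of $\tau_\eps$ are thus $0$ and $\tau$. In other words, $\min\{\tau_\eps,|\tau_\eps-\tau|\}\to0$ almost surely. For $0<\eta<\xi$, this yields
\[
    \PB(|\tau_\eps-\tau|>\xi)\le\PB(\tau_\eps\le\eta)+o(1).
\]
By \eqref{eq:early}, $\tau_\eps\topb\tau$. Moreover, $\PB(\tau<\eta)\le\liminf\PB(\tau_\eps<\eta)$, so \eqref{eq:early} also shows that $\tau>0$ almost surely.

\paragraph*{Proof of (a).}
Pass to a subsequence along which $\tau_\eps\to\tau$ almost surely. By Lemma~\ref{lem:levels}, $Y$ is almost surely continuous at $\tau\in(0,\infty)$. Lemma~\ref{lem:m2} and \eqref{eq:hit} give, almost surely,
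\[
    X_\eps(\tau_\eps)\to Y_1(\tau),\qquad
    S_\eps(\tau_\eps)\to\sqrt{Y_2(\tau)}=v\tau>0.
\]
This proves \eqref{eq:limit}. The remaining claims of (a) are in Lemma~\ref{lem:levels}.

\paragraph*{Proof of (b).}
By (a), $T<\infty$ and $s_T>0$ with probability tending to one. On that event, the interval covers $\mu$ exactly when $\widehat c_l\le(\hmu_T-\mu)/s_T\le\widehat c_u$. By Slutsky's theorem and the continuity of $F$ at $c_l$ and $c_u$, the probability of this tends to $F(c_u)-F(c_l)=1-\delta$.\qed

\subsubsection{Proof of Theorem~\ref{thm:main}}

Fix $\eta\in(0,1)$ and $\rho\in(r,1)$. Write $I=I_\eps(\eta)$ and $\theta_\pm=\mu\pm\eps^\rho$. The margin $\eps^\rho$ is negligible for a local run but large for the global run.

\paragraph*{Local runs.}
Apply Theorem~\ref{thm:stop}(a) to the first local stream, with accuracy $\eps^r$ and $v_n\equiv1$. It gives $\omega_1(\mu)\tod W(1)$ and $s^{(1)}/\eps^r\topb1$. Since $\rho>r$,
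\begin{equation}
\label{eq:shift}
    \omega_1(\theta_\pm)=\omega_1(\mu)\mp\frac{\eps^\rho}{s^{(1)}}\tod W(1).
\end{equation}
It also gives $T^{(1)}/a_\eps\topb0$, because $a_{\eps^r}=o(a_\eps)$. Hence, for each fixed $N\ge1$,
\begin{equation}
\label{eq:count}
    \PB\Bigl(\min_{n\in I}B_n<N\Bigr)\le N\,\PB\bigl(T^{(1)}>\eta a_\eps/N\bigr)\to0.
\end{equation}

\paragraph*{Bracketing.}
For $n\in I$, we have $|\hmu_n-\mu|\le(\eps/\eta)\sup_{t\le1/\eta}|X_\eps(t)|$. The supremum is bounded in probability as $\eps\downarrow0$, by Skorokhod's theorem and Lemma~\ref{lem:m2}. As $\rho<1$, and in view of \eqref{eq:count}, the event
\[
    \{\theta_-\le\hmu_n\le\theta_+\text{ and }B_n\ge N\text{ for all }n\in I\}
\]
has probability tending to one. Let $x$ be a continuity point of $F$. Each $\omega_j(\theta)$ is nonincreasing in $\theta$, so on this event, for all $n\in I$,
\[
    G^-_{B_n}\le\widehat F_n(x)\le G^+_{B_n},
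    \qquad\text{where}\quad
    G^\pm_m=\frac1m\sum_{j=1}^m\ind\{\omega_j(\theta_\pm)\le x\}.
\]
For either sign, the summands are i.i.d.\ Bernoulli variables, and their mean tends to $F(x)$ by \eqref{eq:shift}. Therefore \eqref{eq:hoeffding} gives, for every $\xi>0$,
\[
    \limsup_{\eps\downarrow0}\PB\Bigl(\max_{n\in I}|\widehat F_n(x)-F(x)|>2\xi\Bigr)
    \le4\sum_{m\ge N}e^{-2m\xi^2}.
\]
Letting $N\to\infty$ shows that $\max_{n\in I}|\widehat F_n(x)-F(x)|\topb0$.

Now take continuity points $x<c_l<y$ of $F$, as close to $c_l$ as we wish. By condition~(c), with probability tending to one we have $\widehat F_n(x)<\delta/2<\widehat F_n(y)$, and hence $x\le c_{l,n}\le y$, for all $n\in I$. The same reasoning applies to $c_u$. Thus, for every $\eta\in(0,1)$,
\begin{equation}
\label{eq:quantiles}
    \max_{n\in I_\eps(\eta)}\bigl(|c_{l,n}-c_l|+|c_{u,n}-c_u|\bigr)\topb0.
\end{equation}

\paragraph*{Global run.}
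The rule \eqref{eq:rule} is the rule of Theorem~\ref{thm:stop} with
\[
    v_n=\frac{\ind\{B_n\ge1\}}{\max\{\underline c,\,c_{u,n}-c_{l,n}\}},\qquad
    v=\frac1{\max\{\underline c,\,c_u-c_l\}},\qquad
    K=\frac1{\underline c}.
\]
Condition \eqref{eq:threshold} follows from \eqref{eq:count} and \eqref{eq:quantiles}. By Theorem~\ref{thm:stop}(a), $T/a_\eps$ converges in law to a variable in $(0,\infty)$. So $\PB(T<\infty)\to1$, and $\limsup_{\eps\downarrow0}\PB(T\notin I_\eps(\eta))$ tends to zero as $\eta\downarrow0$. Together with \eqref{eq:quantiles}, this gives $(c_{l,T},c_{u,T})\topb(c_l,c_u)$. Theorem~\ref{thm:stop}(b) then gives the coverage.\qed

\subsubsection{Proof of Proposition~\ref{prop:extra}}

For fixed $w>0$, the rule $T_c(\eps/w)$ has constant threshold $1/(cw)$ and minimum run length $w^\nu\eps^{-\nu}=o(a_\eps)$. It satisfies \eqref{eq:early} by Assumption~\ref{asmp:early} at accuracy $\eps/w$, since $a_{\eps/w}/a_\eps\to w^{1/(1-h)}$. On a single coupling of $(X_\eps,S_\eps)$, the proof of Theorem~\ref{thm:stop} therefore gives $T_c(\eps/w)/a_\eps\topb\Phi(1/(cw))$ for every $w$. Along a diagonal subsequence, the convergence holds almost surely for all rational $w$. Both sides are finite, nondecreasing and right-continuous in $w$. For such functions, convergence on a dense set implies $M_1$ convergence on each compact interval whose endpoints are continuity points of the limit \cite[Corollary~12.5.1]{Whitt}. This proves (a).

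Part (b) follows from \eqref{eq:scaling} with $\lambda^{h-1}=b$. Part (c) follows from \eqref{eq:limit} and $\eps^\gamma a_\eps\to0$. For (d), the variables $\Phi(v+1/k)$ are stopping times by \eqref{eq:meas}. Almost surely they are positive and increase to $\Phi(v)$, by Theorem~\ref{thm:stop}(a), and they differ from $\Phi(v)$ by \eqref{eq:hit}. So they announce $\Phi(v)$.\qed

\section{Conclusion}
\label{sec:conclusion}

The validity of sequential subsampling follows from a count of exceptional levels, one pathwise limit theorem and a monotone bracket. Self-similarity does two jobs: it makes the terminal law independent of the threshold, and it supplies the regularity at the stopping time that was previously assumed. The conditions left to verify in a given model are the functional limit theorem with a self-similar limit, the absence of negative jumps in $Y_2$, the bound on early stopping, and the regularity of $F$ at two quantiles.

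\end{document}
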